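\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbb E}\newcommand{\bR}{\mathbb R}
\newcommand{\D}{\mathsf D_\varphi}\newcommand{\G}{\mathsf G}
\newcommand{\eps}{\varepsilon}\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Stability and Dimension-Free Sample Complexity\\ for Regularized Gromov--Wasserstein Distances}
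\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Chen recently proved that the divergence regularized $(2,2)$-Gromov--Wasserstein (GW) value of compactly supported Euclidean measures can be estimated at the parametric rate. We show that this rate requires no geometry and no smoothness. It holds for every bounded measurable distortion kernel on Polish spaces, hence for all exponents $(r,s)$, and for every strictly convex superlinear regularizer. The constant is dimension-free, and a lower bound shows that its dependence on the regularization parameter is nearly optimal. The rate extends to unbounded spaces under a moment condition, which is polynomial for Tsallis regularization. We also raise their H\"older exponent for optimal couplings from $1/[q(\beta+2)]$ to $1/[q(\beta+1)]$, for $W_p$ perturbations with $p\ge(\beta+2)/(\beta+1)$ and suitable moments. We prove that the new exponent is optimal.
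\end{abstract}

\section{Introduction}

The Gromov--Wasserstein (GW) problem \cite{Mem,Stu} compares two metric measure spaces by looking for a coupling that distorts pairwise distances as little as possible. Let $\mu,\nu$ be probability measures on Polish spaces $\cX,\cY$, and put $\cZ=\cX\times\cY$. By a \emph{kernel} we mean a symmetric Borel function $\Gamma:\cZ^2\to[0,\infty)$. For $r,s\ge1$, the $(r,s)$-GW problem has kernel
\[
\Gamma_{r,s}((x,y),(x',y'))=|d_\cX(x,x')^s-d_\cY(y,y')^s|^r .
\]
Write $\cE(\pi)=\iint\Gamma\,d\pi\,d\pi$, also for signed $\pi$. For $\eps>0$ the regularized value is
\[
S(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\Bigl\{\cF(\pi):=\cE(\pi)+\eps\,\D(\pi,\mu\otimes\nu)\Bigr\},
\]
where $\D(Q,R)=\int\varphi(dQ/dR)\,dR$ if $Q\ll R$, and $+\infty$ otherwise. Throughout, $\varphi:[0,\infty)\to\bR$ is continuous, strictly convex and superlinear, with $\varphi(1)=0$. Subtracting a multiple of $a-1$ from $\varphi(a)$ does not change $\D$, so we assume $\varphi\ge0$. The conjugate $\psi(t)=\sup_{a\ge0}\{at-\varphi(a)\}$ is then $C^1$, and
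\[
\psi(0)=0,\qquad \psi'(-\infty)=0,\qquad\psi'(0)=1,\qquad\psi'(+\infty)=\infty .
\]
Entropy corresponds to $\psi'(t)=e^t$. Tsallis regularization of power $\alpha>1$ corresponds to $\psi'(t)=(1+t)_+^{1/(\alpha-1)}$.

Li and Chen \cite{LC} proved a stability theorem and a sample complexity theorem for this problem. This paper strengthens both.

\subsection{Overview of the main results}

\subsubsection{Quantitative stability of optimizers}

Suppose that the marginals move by $\Delta$ in $W_p$. Under a curvature domination condition, \cite[Theorem~3.6]{LC} bounds the $W_q$ displacement of the optimizer by $O(\Delta^{1/[q(\beta+2)]})$. Here $\beta=0$ for entropy and $\beta=(\alpha-2)_+$ for Tsallis regularization. Under the same condition, Theorem~\ref{thm:stab} gives
\[
W_q(\pi^*,\tilde\pi^*)=O\bigl(\Delta^{1/[q(\beta+1)]}\bigr)
\]
for $p\ge(\beta+2)/(\beta+1)$ on bounded supports. For $p>(\beta+2)/(\beta+1)$, polynomial moments suffice. For entropy on compact supports the exponent is $1/q$ for every $p\ge1$, so the optimizer is Lipschitz in $W_1$. Proposition~\ref{prop:sharp} shows that these exponents cannot be increased.

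The proof places the two problems on one probability space, where they have the same constraints and different kernels. The objective gap is then bounded by $\Delta$ times a distance between the optimizers, instead of by $\Delta$ alone.

\subsubsection{Sample complexity}

Let $\mu_n,\nu_m$ be the empirical measures of two independent i.i.d.\ samples. In \cite[Theorem~4.5]{LC}, a mean squared error of order $1/n$ is obtained for $\Gamma_{2,2}$, compact Euclidean supports, and $C^2$ regularizers with a lower bound on $\varphi''$. The constant there depends on both dimensions. Our main result, Theorem~\ref{thm:main}, assumes only $\Gamma\le M$ and gives
\begin{equation}\label{eq:main}
\bE|S(\mu_n,\nu_m)-S(\mu,\nu)|^2\le CM^2K\log(3K)\Bigl(\frac1n+\frac1m\Bigr),\qquad K=\psi'(4M/\eps),
\end{equation}
with $C$ absolute. Theorem~\ref{thm:unb} extends the rate to unbounded kernels. For Tsallis regularized $(r,s)$-GW, moments of order $2rs\alpha/(\alpha-1)$ suffice on any Polish metric space.

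Proposition~\ref{prop:lower} gives a lower bound for every $(r,s)$. For $M=1$ and $\eps\to0$, the best constant in front of $1/n+1/m$ is $e^{\Theta(1/\eps)}$ for entropy. For Tsallis regularization it is of order $\eps^{-1/(\alpha-1)}$ up to a factor $\log(1/\eps)$. In that case the worst-case number of samples needed for a small fixed accuracy has exactly the order $\eps^{-1/(\alpha-1)}$ (Remark~\ref{rem:nolog}).

We bound the error by an empirical process indexed by the regularized $c$-transforms $h_{c,g}$. Both the cost $c$ and the potential $g$ range over sets with no regularity. We control the dependence on $g$ through the distribution function $F$ of $c(x,\cdot)-g$. Expanding $\log(1+KF)$ in powers of $1-F$ writes it as a mixture of indicators of orthants. A two-parameter chaining lemma then handles $c$ and $g$ together without losing a factor $\log n$.

Three questions remain open. We remove the factor $\log(3K)$ from \eqref{eq:main} only for sample sizes up to $K^2/\log^2(3K)$. We do not claim that the moment condition is optimal. We also do not determine the best stability exponent when $p<(\beta+2)/(\beta+1)$ and the optimal density is not bounded below.

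\subsection{Related literature}

\paragraph{Exact GW problems.}
Without regularization the rates deteriorate with the dimension \cite{ZGMS,KW,LOW}. Leung, Okada and Wong \cite{LOW} treat all exponents by linearizing the energy along the segment between two pairs of marginals. Lemma~\ref{lem:path} is the regularized version of their ``local duality''. Bender and Krauthgamer \cite{BK} and Bei and Wu \cite{BW} recently obtained $n^{-1/2}$ sampling rates for Max-Cut and dense constraint satisfaction, where there is no second marginal constraint. We symmetrize a sample-dependent class as in \cite{BK}.

\paragraph{Regularized GW problems.}
Before \cite{LC}, parametric rates were known for entropic Euclidean $(2,2)$-GW \cite{ZGMS,GH} and for general kernels on finite spaces \cite{RMPG}. In fixed dimension, the bounds of \cite{ZGMS,GH} are polynomial in $1/\eps$, and the tail condition of \cite{ZGMS} does not involve $\eps$. Our dimension-free results do not recover these two features.

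\paragraph{Regularized OT problems.}
For linear costs, dimension-free rates appear in \cite{RS} for entropy and in \cite{GNS} for general divergences. H\"older stability of couplings is proved in \cite{EN,BEZ}. See \cite{DDD} for Lipschitz stability under entropy on compact spaces, and \cite{GN} for quadratic regularization. The idea of improving an exponent by turning a perturbation of the marginals into one of the cost is due to Eckstein and Nutz \cite[Theorem~3.13]{EN}, for entropic OT with bounded cost.

\subsection{Notation}

We write $\mu h=\int h\,d\mu$ and $(f\oplus g)(x,y)=f(x)+g(y)$. The space $\cZ$ carries the sum metric, and $o$ denotes a base point in any space. We put $\Delta_p=W_p(\mu,\tilde\mu)+W_p(\nu,\tilde\nu)$. These conventions differ from those of \cite{LC} by factors of at most two. The constant $C$ may change from line to line.

\subsection{Organization of the paper}

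Section~\ref{sec:prelim} recalls the tools we use. Section~\ref{sec:stab} treats stability and Section~\ref{sec:sample} treats sample complexity. Appendix~\ref{app} contains two reductions, the unbounded case and the examples.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Background on divergence regularized optimal transport}

Regularized optimal transport (ROT) minimizes $\int c\,d\pi+\eps\D(\pi,\mu\otimes\nu)$ over $\Pi(\mu,\nu)$. With $c_\pi=2\int\Gamma(\cdot,z')\,d\pi(z')$, we have
\begin{equation}\label{eq:expand}
\cE(\pi+t(\pi'-\pi))=\cE(\pi)+t\int c_\pi\,d(\pi'-\pi)+t^2\cE(\pi'-\pi).
\end{equation}
Letting $t\downarrow0$ and using convexity of $\D$ shows that a minimizer $\pi$ of $\cF$ solves ROT with cost $c_\pi$; see \cite[Lemma~2.2]{LC}.

Section~\ref{sec:sample} needs duality only on finite spaces. There it is Lagrange duality, which applies because the density $1$ is strictly feasible. Let $\cX,\cY$ be finite, let $\eps=1$, and restrict $\cY$ to the support of $\nu$. For $u:\cY\to\bR$ put
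\begin{equation}\label{eq:R}
R(u)=\max_{f\in\bR}\Bigl\{f-\int\psi(f-u)\,d\nu\Bigr\}=\min_{\rho\ge0,\ \nu\rho=1}\int(u\rho+\varphi(\rho))\,d\nu .
\end{equation}
The maximizers are the roots of $\int\psi'(f-u)\,d\nu=1$, and the minimizer is $\rho_u=\psi'(f-u)$. In particular,
\begin{equation}\label{eq:super}
R(u')-R(u)\le\int(u'-u)\rho_u\,d\nu .
\end{equation}
Define $h_{c,g}(x)=R(c(x,\cdot)-g)$. Applying \eqref{eq:R} for each $x$ gives
\begin{equation}\label{eq:weak}
\int c\,d\pi+\D(\pi,\lambda\otimes\nu)\ge\lambda h_{c,g}+\nu g,\qquad \pi\in\Pi(\lambda,\nu).
\end{equation}
The ROT optimizer in $\Pi(\lambda,\nu)$ has density $\psi'(f\oplus g-c)$ for some $f,g$. We call any such pair \emph{potentials for $(c,\lambda)$}. For this optimizer and this $g$, equality holds in \eqref{eq:weak}.

\subsection{Preliminaries for stability}

The next two assumptions are taken from \cite{LC}. They are used only for the results of Section~\ref{sec:stab}.

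\begin{assumption}[Regularizer]\label{as:phi}
We have $\varphi\in C^2((0,\infty))$, $\varphi''>0$, and $1/\varphi''(a)\le C(a^{-\beta}+1+a)$ for some $\beta\ge0$.
\end{assumption}

Let $b_\varphi(a\mid b)=\varphi(a)-\varphi(b)-\varphi'(b)(a-b)\in[0,\infty]$, with the right derivative at $b=0$ and $b_\varphi(0\mid0)=0$. For $\pi,\pi^*\in\Pi(\mu,\nu)$, let $B(\pi\mid\pi^*)$ be the $\mu\otimes\nu$ integral of $b_\varphi$ applied to their densities.

\begin{assumption}[Curvature domination]\label{as:curv}
For a minimizer $\pi^*$ of $\cF$ and some $0\le\kappa<\eps$, we have $\cE(\pi-\pi^*)\ge-\kappa B(\pi\mid\pi^*)$ whenever $\pi\in\Pi(\mu,\nu)$ and $\cF(\pi)<\infty$.
\end{assumption}

For $\Gamma=\Gamma_{r,s}$ and finite moments of order $rs$, the proof of \cite[Lemma~3.4]{LC} shows that these assumptions imply
\begin{equation}\label{eq:coer}
\cF(\pi)-\cF(\pi^*)\ge(\eps-\kappa)B(\pi\mid\pi^*)
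\end{equation}
and, with $k=\beta+2$,
\begin{equation}\label{eq:breg}
\frac{|a-b|^k}{(1+a+b)^{k-1}}\le C\,b_\varphi(a\mid b).
\end{equation}
If $b\ge\rho_0>0$, then \eqref{eq:breg} also holds with $k=2$ and $C=C(\varphi,\rho_0)$. Indeed,
\[
b_\varphi(a\mid b)\ge\tfrac12(a-b)^2\int_0^{1/2}\varphi''(b+t(a-b))\,dt,
\]
and $1/\varphi''(u)\le C(1+u)$ for $u\ge\rho_0/2$.

We also use ROT duality for compact supports and continuous costs under Assumption~\ref{as:phi} \cite{GNS}, as recalled in \cite[Section~2.1]{LC}. In our normalization, the optimal density is
\begin{equation}\label{eq:dens}
\psi'\bigl((f\oplus g-c)/\eps\bigr),\qquad\text{where }\|f\oplus g\|_\infty\le5\|c\|_\infty+2\eps .
\end{equation}

\subsection{Preliminaries on Gaussian width}

Let $Z$ be the isonormal process on a Hilbert space. The \emph{width} $\G(T)$ of a set $T$ is the supremum of $\bE\max_{t\in T'}Z(t)$ over finite $T'\subset T$. It is positively homogeneous and subadditive under Minkowski sums. We use two standard facts, in which $C$ is absolute.

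\medskip\noindent
\textbf{(G1)} \emph{Majorizing measures and generic chaining} \cite[Chapter~2]{Tal}. A finite set $T$ has subsets $T_l$ with $|T_l|\le2^{2^l}$ and
\[
\max_{t\in T}\sum_{l\ge0}2^{l/2}\operatorname{dist}(t,T_l)\le C\G(T).
\]
We call a point of $T_l$ nearest to $t$ its \emph{level $l$ approximation}. Conversely, let $T$ lie in the unit ball, and let $T_l\subset T$ satisfy $\log_2|T_l|\le18\cdot2^l$ for $l\ge l_0$. Then
\[
\G(T)\le C2^{l_0/2}+C\max_{t\in T}\sum_{l\ge l_0}2^{l/2}\operatorname{dist}(t,T_l).
\]

\noindent
\textbf{(G2)} \emph{VC classes.} Consider two classes of sets of VC dimension at most $j\ge1$, in a measure space of mass at most $\Sigma^2$. The indicators of either class have width at most $C\sqrt j\,\Sigma$ in $L^2$. Any family of differences $\ind_A-\ind_{A'}$, with one set from each class and norms at most $\sigma$, has width at most $C\sqrt{j\sigma\Sigma}$. This follows from Dudley's inequality and the covering bound $(C\Sigma/\eta)^{Cj}$ \cite[Chapter~8]{Ver}, since $\int_0^{\sigma\wedge\Sigma}\sqrt{\log(C\Sigma/\eta)}\,d\eta\le C\sqrt{\sigma\Sigma}$.

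\section{Sharp stability of regularized Gromov--Wasserstein couplings}\label{sec:stab}

In this section $\Gamma=\Gamma_{r,s}$, and $\mu,\nu,\tilde\mu,\tilde\nu$ have finite moments of order $rs$. Assumption~\ref{as:phi} holds, and Assumption~\ref{as:curv} holds at $\pi^*\in\Pi(\mu,\nu)$. We let $\tilde\pi^*$ be any minimizer for $(\tilde\mu,\tilde\nu)$, and we suppose $\Delta_p<\infty$.

Choose $W_p$-optimal couplings $\theta_\cX\in\Pi(\mu,\tilde\mu)$ and $\theta_\cY\in\Pi(\nu,\tilde\nu)$, and let $P=\theta_\cX\otimes\theta_\cY$. For $\omega=(x,\tilde x,y,\tilde y)$ write
\[
z=(x,y),\quad\tilde z=(\tilde x,\tilde y),\quad\delta_\cX=d_\cX(x,\tilde x),\quad\delta_\cY=d_\cY(y,\tilde y),\quad\delta=\delta_\cX+\delta_\cY .
\]
Call $\eta$ \emph{admissible} if $\eta P\in\Pi(\theta_\cX,\theta_\cY)$ and $\int\varphi(\eta)\,dP<\infty$. The density of $\pi^*$ evaluated at $z$ is admissible, and so is that of $\tilde\pi^*$ evaluated at $\tilde z$. We denote them by $\rho$ and $\tilde\rho$. Put
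\[
\cJ(\eta)=\iint\Gamma(z,z')\eta(\omega)\eta(\omega')\,dP\,dP+\eps\int\varphi(\eta)\,dP,
\]
and define $\tilde\cJ$ in the same way with $\Gamma(\tilde z,\tilde z')$.

\begin{lemma}\label{lem:lift}
Every admissible $\eta$ satisfies $\tilde\cJ(\eta)\ge\tilde\cJ(\tilde\rho)$ and $\cJ(\eta)-\cJ(\rho)\ge(\eps-\kappa)\int b_\varphi(\eta\mid\rho)\,dP$.
\end{lemma}

\begin{proof}
The function $\bar\eta=\bE_P[\eta\mid z]$ is the density of some $\pi\in\Pi(\mu,\nu)$. By Jensen's inequality, $j:=\int(\varphi(\eta)-\varphi(\bar\eta))\,dP\ge0$, and $\cJ(\eta)=\cF(\pi)+\eps j$. Conditioning on $z$ gives $\int b_\varphi(\eta\mid\rho)\,dP=B(\pi\mid\pi^*)+j$. This includes the case $\varphi'(0+)=-\infty$, because \eqref{eq:coer} then forces $\eta=0$ on $\{\rho=0\}$. The second claim now follows from \eqref{eq:coer}. The first follows by conditioning on $\tilde z$ instead.
\end{proof}

\begin{theorem}[Stability of optimizers]\label{thm:stab}
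\textup{(i)} Let $k=\beta+2$. If $\rho\ge\rho_0>0$, one may instead take $k=2$. Let $1\le q\le p\le\infty$ with $q<\infty$, and let
\[
1\le\tau\le\min\Bigl\{p,\frac k{k-1}\Bigr\},\qquad\frac1\ell=\frac1\tau-\frac1p .
\]
Suppose that $d(\cdot,o)^{rs-1}$ belongs to $L^\ell$ of each of the four marginals, and that $\mu,\nu$ have moments of order $2q$. Then
\[
W_q(\pi^*,\tilde\pi^*)\le\Delta_p+C\Bigl(\frac{\Delta_p}{\eps-\kappa}\Bigr)^{\tau/(qk)} .
\]
The constant depends only on $\varphi,r,s,q$, these norms and moments, and $\rho_0$ if it is used.

\textup{(ii)} Suppose that the four supports are compact and $\rho\ge\rho_0>0$. Then $W_q(\pi^*,\tilde\pi^*)\le C\Delta_1^{1/q}$ for every $1\le q<\infty$. The constant depends only on $\varphi,r,s,q,\eps,\kappa,\rho_0$ and the radii of the supports about $o$.
\end{theorem}

The case $\tau=1$, $k=\beta+2$ of (i) recovers \cite[Theorem~3.6]{LC}. The case $\tau=k/(k-1)$ gives the exponent $1/[q(k-1)]$. For entropy, the lower bound on $\rho$ in (ii) is automatic by \eqref{eq:dens}.

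\begin{proof}
(i) Let $\sigma=\tilde\rho-\rho$. Let $m(\omega)$ be $1$ plus the sum of $d(\cdot,o)^{rs-1}$ over the four coordinates of $\omega$. The mean value theorem and the triangle inequality give
\begin{equation}\label{eq:lip}
|\Gamma(z,z')-\Gamma(\tilde z,\tilde z')|\le Cm(\omega)m(\omega')(\delta(\omega)+\delta(\omega')).
\end{equation}
Set
\[
Q=\tfrac13(1+\rho+\tilde\rho)P,\qquad v=\frac{|\sigma|}{1+\rho+\tilde\rho}\le1,\qquad I=\int v^k\,dQ .
\]
Since $Q\in\Pi(\theta_\cX,\theta_\cY)$, we have $\|\delta\|_{L^p(Q)}\le\Delta_p$ and $\|m\|_{L^\ell(Q)}\le C$. By \eqref{eq:breg}, Lemma~\ref{lem:lift} and \eqref{eq:lip},
\begin{align*}
C^{-1}(\eps-\kappa)I&\le(\cJ-\tilde\cJ)(\tilde\rho)-(\cJ-\tilde\cJ)(\rho)\\
&=\iint\bigl(\Gamma(z,z')-\Gamma(\tilde z,\tilde z')\bigr)\,\sigma(\omega)\,(\rho+\tilde\rho)(\omega')\,dP\,dP\\
&\le C\int m\,(\delta+\Delta_p)\,v\,dQ\le C\Delta_pI^{1-1/\tau}.
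\end{align*}
The last step is H\"older's inequality, using $v\le1$ and $\tau/(\tau-1)\ge k$. Hence
\begin{equation}\label{eq:I}
I\le C\bigl(\Delta_p/(\eps-\kappa)\bigr)^\tau .
\end{equation}
Let $\pi$ be the law of $z$ under $\tilde\rho P$. Then $W_q(\pi,\tilde\pi^*)\le\Delta_p$, while \cite[Proposition~7.10]{Vil} gives
\begin{equation}\label{eq:wtv}
W_q(\pi^*,\pi)^q\le2^{q-1}\int d(z,o)^q|\sigma|\,dP\le C\|v\|_{L^2(Q)}\le CI^{1/k}.
\end{equation}
The triangle inequality proves (i).

(ii) Take $p=1$, and put $\Delta=\Delta_1$ and $\gamma=\|\sigma\|_{L^1(P)}$. On bounded sets $W_q^q\le CW_1$. By the first inequality in \eqref{eq:wtv}, it therefore suffices to show $\gamma\le C\Delta$. From \eqref{eq:I} with $k=2$ and $\tau=1$ we have $\gamma\le C\sqrt\Delta$. So we may assume that both $\gamma$ and $\Delta/\gamma$ are smaller than a suitable constant.

\emph{Step 1: a pointwise bound.} By \eqref{eq:dens}, $\rho=\psi'(t)$ and $\tilde\rho=\psi'(\tilde t)$, where $|t|,|\tilde t|\le C$ and
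\[
\tilde t-t=u_1(x,\tilde x)+u_2(y,\tilde y)+e,\qquad|e|=\eps^{-1}|c_{\pi^*}(z)-c_{\tilde\pi^*}(\tilde z)|\le C(\delta+\gamma).
\]
The function $\psi'$ has a continuous positive derivative wherever it is positive. As $\psi'(t)\ge\rho_0$, compactness gives $\sigma=\chi\cdot(\tilde t-t)$ with $C^{-1}\le\chi\le C$. Thus $\|u_1+u_2\|_1\le C\gamma$. After centering $u_1$, we get $\|u_1\|_1+\|u_2\|_1\le C\gamma$. The constraint $\int\sigma\,d\theta_\cY=0$ reads
\[
u_1\int\chi\,d\theta_\cY=-\int\chi\,(u_2+e)\,d\theta_\cY ,
\]
so $|u_1|\le C(\delta_\cX+\gamma)$. The same argument applies to $u_2$. We conclude that $|\sigma|\le C(\delta+\gamma)$.

\emph{Step 2: a localized competitor.} Let $E=\{\delta_\cX\le\gamma\}\times\{\delta_\cY\le\gamma\}$. By Markov's inequality, both sides of $E$ have measure at least $1/2$, and $\int_{E^c}|\sigma|\,dP\le C\Delta$. On $E$, let $\sigma_1$ be $\sigma$ minus its row and column averages over $E$, plus its average over $E$. Set $\sigma_1=0$ off $E$, and let $\sigma_2=\sigma-\sigma_1$. Then $\sigma_1$ has zero marginals and $\|\sigma_1\|_\infty\le C\gamma$. Since $\sigma$ also has zero marginals, the subtracted averages are controlled by $\sigma$ on $E^c$, which gives $\|\sigma_2\|_1\le C\Delta$.

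On $E$, the functions $\rho$, $\rho+\sigma_1$, $\rho+\sigma_2$ and $\tilde\rho$ take values in $[\rho_0/2,C]$. In particular they are all admissible. Lemma~\ref{lem:lift}, \eqref{eq:breg} and the Cauchy--Schwarz inequality give
\[
C^{-1}\|\sigma_1\|_1^2\le\cJ(\rho+\sigma_1)-\cJ(\rho)+\tilde\cJ(\rho+\sigma_2)-\tilde\cJ(\rho+\sigma_1+\sigma_2).
\]
By \eqref{eq:lip}, replacing $\tilde\cJ$ by $\cJ$ changes the right side by at most $C\Delta\|\sigma_1\|_\infty$. What remains is a mixed second difference of $\cJ$. It is at most $C\|\sigma_1\|_\infty\|\sigma_2\|_1$, because $\Gamma$ is bounded and $\varphi''$ is bounded on $[\rho_0/2,C]$. As $\|\sigma_1\|_1\ge\gamma/2$, we obtain $\gamma^2\le C\gamma\Delta$.
\end{proof}

\begin{proposition}[Optimality of the exponents]\label{prop:sharp}
Fix $r=2$, $s,q\ge1$, $\eps>0$ and $\varphi$ satisfying Assumption~\ref{as:phi}. There are $c>0$ and a sequence of examples with finite, uniformly bounded supports, $\kappa=\eps/2$, $\rho\ge1/4$ and $0<\Delta_\infty\to0$, such that
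\[
W_q(\pi^*,\tilde\pi^*)\ge c\,\Delta_\infty^{1/q}.
\]
For Tsallis regularization with $\alpha>2$ there is such a sequence, without the bound $\rho\ge1/4$, for which $W_q(\pi^*,\tilde\pi^*)\ge c\,\Delta_\infty^{1/[q(\alpha-1)]}$.
\end{proposition}

\section{Dimension-free sample complexity of regularized Gromov--Wasserstein distances}\label{sec:sample}

We now drop Assumptions~\ref{as:phi} and~\ref{as:curv} and allow any kernel. An \emph{envelope} of $\Gamma$ is a Borel function $w\ge0$ on the disjoint union of $\cX$ and $\cY$ such that
\[
\Gamma(z,z')\le w(x)+w(y)+w(x')+w(y').
\]
The first two lemmas are proved in the appendix.

\begin{lemma}[Reduction to finite spaces]\label{lem:finite}
Let $w$ be an integrable envelope with values in $\{1,2,\dots\}$. Then $\bE|S(\mu_n,\nu_m)-S(\mu,\nu)|^2$ is at most the supremum of the same quantity over problems on finite spaces with the same $\varphi,\eps$ and the following two properties. Their kernel is bounded by $\sup\Gamma$. It has an envelope distributed as $w\wedge N$ under each marginal, for some integer $N\ge1$.
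\end{lemma}

\begin{lemma}[Variance]\label{lem:var}
For any envelope $w$, we have $\operatorname{Var}S(\mu_n,\nu_m)\le C(\mu w^2+\nu w^2)(1/n+1/m)$, with $C$ absolute.
\end{lemma}

In the next two lemmas the spaces are finite, $\eps=1$, and $\nu$ is fixed. The first adapts the argument of \cite{LOW}.

\begin{lemma}[Comparison along a segment]\label{lem:path}
Let $\lambda_t=(1-t)\lambda_0+t\lambda_1$ be a segment of probability measures on $\cX$. Let $\pi_t$ be optimal for $S(\lambda_t,\nu)$, let $(f_t,g_t)$ be potentials for $(c_{\pi_t},\lambda_1)$, and put $h_t=h_{c_{\pi_t},g_t}$. Then
\[
S(\lambda_1,\nu)-S(\lambda_0,\nu)\le\sup_{0\le t<1}(\lambda_1-\lambda_0)h_t .
\]
\end{lemma}

\begin{proof}
Fix $t<1$ and $0<\eta<1$, and put $t'=t+\eta(1-t)$. Let $\pi'\in\Pi(\lambda_1,\nu)$ solve ROT with cost $c_{\pi_t}$. Then $(1-\eta)\pi_t+\eta\pi'\in\Pi(\lambda_{t'},\nu)$. We use \eqref{eq:expand}, the joint convexity of $\D$, and \eqref{eq:weak}, which is an equality for $\pi'$. This gives
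\[
S(\lambda_{t'},\nu)-S(\lambda_t,\nu)\le\eta(\lambda_1-\lambda_t)h_t+2\eta^2\|\Gamma\|_\infty=(t'-t)(\lambda_1-\lambda_0)h_t+2\eta^2\|\Gamma\|_\infty .
\]
Starting at $t=0$, iterate $\lceil\eta^{-3/2}\rceil$ times and let $\eta\downarrow0$. The endpoint tends to $1$ and the sum of the remainders tends to $0$. Finally, $S(\cdot,\nu)$ is lower semicontinuous, by compactness and the joint lower semicontinuity of $\D$.
\end{proof}

Let $\mu_n'$ be an independent copy of $\mu_n$, and put $\bar\mu=(\mu+\mu_n+\mu_n')/3$. Every measure on the segment between $\mu$ and $\mu_n$ is at most $3\bar\mu$.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $\cH$ be a class of functions determined by $\bar\mu$, and let $E$ be an event determined by $\mu_n$. Choose the functions $h_t$ of Lemma~\ref{lem:path} for both orientations of the segment between $\mu$ and $\mu_n$, depending on $\mu_n$ only. If they belong to $\cH$ on $E$, then
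\[
\bE\bigl[\ind_E|S(\mu_n,\nu)-S(\mu,\nu)|\bigr]\le\frac C{\sqrt n}\,\bE\Bigl[\G(\cH)+\sup_{h\in\cH}\|h\|\Bigr],
\]
where the width and the norm are taken in $L^2(\mu_n)$.
\end{lemma}

\begin{proof}
Since $\mu h_t=\bE[\mu_n'h_t\mid\mu_n]$, the left side is at most $\bE\sup_{h\in\cH}|(\mu_n-\mu_n')h|$. Exchanging the $i$th points of the two samples leaves $\cH$ unchanged. So this is at most $2\bE\sup_{h\in\cH}|n^{-1}\sum_i\epsilon_ih(X_i)|$, with independent signs $\epsilon_i$. Replacing the signs by standard Gaussians costs a constant factor. Removing the absolute value costs a factor $2$ and the term $\sup\|h\|$.
\end{proof}

The next lemma combines separate estimates in the cost and in the potential.

\begin{lemma}[Two-parameter chaining]\label{lem:chain}
Let $\cC$ be a subset of a Hilbert space, let $\cG$ be a set, and let $B\ge1$. For $(c,g)\in\cC\times\cG$, let $h_{c,g}$ and $\Phi_{c,g}$ be vectors in two further Hilbert spaces. Suppose that for all $c,c',g,g'$,
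\begin{gather*}
\|h_{c,g}\|\le1,\qquad\|h_{c,g}-h_{c',g}\|\le\|c-c'\|,\qquad\|h_{c,g}-h_{c,g'}\|\le\|\Phi_{c,g}-\Phi_{c,g'}\|,\\
\G(\cC)\le B,\qquad\G(\{\Phi_{c,g}\}_{g})\le B,\qquad\G(\{\Phi_{c,g}-\Phi_{c',g}\}_{g})\le B\|c-c'\|^{1/4}.
\end{gather*}
Then $\G(\{h_{c,g}\}_{c,g})\le CB$, with $C$ absolute.
\end{lemma}

\begin{proof}
We may take $\cC$ and $\cG$ finite. Choose $l_0$ with $B^2\le2^{l_0}\le2B^2$. Given $(c,g)$, let $c_i$ be the level $l_0+i$ approximation of $c$ in $\cC$. By (G1),
\begin{equation}\label{eq:ci}
\sum_{i\ge0}2^{(l_0+i)/2}\|c-c_i\|\le CB,\qquad\text{so}\qquad\|c-c_i\|\le C2^{-i/2}.
\end{equation}
Put $D_0=\Phi_{c_0,g}$ and $D_i=\Phi_{c_i,g}-\Phi_{c_{i-1},g}$ for $i\ge1$. When the $c_i$ are fixed and $g$ varies, $D_i$ ranges over a set of width at most $CB2^{-i/8}$. Let $D_{i,l}$ be the level $l$ approximation of $D_i$ in that set. For $j\ge0$, approximate $\Phi_{c_j,g}=\sum_{i\le j}D_i$ by
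\[
\Xi_j=\sum_{i=0}^jD_{i,\,l_0+j-\lfloor i/8\rfloor}.
\]
As $(c,g)$ varies, the binary logarithm of the number of pairs $(c_j,\Xi_j)$ is at most
\[
\sum_{i=0}^j\bigl(2^{l_0+i}+2^{l_0+j-\lfloor i/8\rfloor}\bigr)\le18\cdot2^{l_0+j}.
\]
For each pair choose $g^*$ minimizing $\|\Phi_{c_j,g^*}-\Xi_j\|$, and let $T_{l_0+j}$ consist of the resulting vectors $h_{c_j,g^*}$. Then
\[
\operatorname{dist}(h_{c,g},T_{l_0+j})\le\|c-c_j\|+2\sum_{i=0}^j\|D_i-D_{i,\,l_0+j-\lfloor i/8\rfloor}\|.
\]
Multiply by $2^{(l_0+j)/2}$ and sum over $j$. By \eqref{eq:ci} and (G1), the result is at most
\[
CB+C\sum_{i\ge0}2^{i/16}\,B2^{-i/8}\le CB .
\]
The converse part of (G1) finishes the proof.
\end{proof}

\begin{theorem}[Parametric rate for bounded kernels]\label{thm:main}
Let $\Gamma$ be any kernel with $\Gamma\le M$, and put $K=\psi'(4M/\eps)$. For all $\mu,\nu$ and $n,m\ge1$,
\[
\bE|S(\mu_n,\nu_m)-S(\mu,\nu)|^2\le CM^2K\log(3K)\Bigl(\frac1n+\frac1m\Bigr),
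\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Divide the objective by $M$ and absorb $\eps/M$ into $\varphi$. Then $M=\eps=1$ and $K=\psi'(4)\ge1$. By Lemma~\ref{lem:finite} with $w\equiv1$, we may assume that the spaces are finite. It suffices to prove
\begin{equation}\label{eq:one}
\bE|S(\mu_n,\nu)-S(\mu,\nu)|\le C\sqrt{K\log(3K)/n}.
\end{equation}
Indeed, apply \eqref{eq:one} conditionally with $\nu_m$ in place of $\nu$, and then with the two spaces exchanged. This bounds the bias, and Lemma~\ref{lem:var} bounds the variance.

\emph{Step 1: the function class.} Let $0\le c\le2$, and let $(f,g)$ be potentials for $(c,\lambda)$. Replace $g(y)$ by the smallest root $t$ of $\int\psi'(f+t-c(\cdot,y))\,d\lambda=1$. Since $\psi'$ is monotone, this leaves the density unchanged and makes the oscillation of $g$ at most $2$. After a shift, $g$ belongs to $\cG:=[0,2]^\cY$.

For any $g\in\cG$, the function $u=c(x,\cdot)-g$ takes values in $J=[-2,2]$. As $\psi'(0)=1$, the maximum in \eqref{eq:R} is attained in $J$. Hence $|R(u)|\le2$ and $\rho_u\le K$. In particular, every regularized GW optimizer has density at most $K$. Lemma~\ref{lem:sym} therefore applies, with $E$ the whole sample space, to
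\[
\cH=\{h_{c,g}:c\in\cC,\ g\in\cG\},\qquad\cC=\{c_\pi:\pi\text{ a probability measure},\ \pi\le3K\,\bar\mu\otimes\nu\}.
\]
Fix the samples and write $P=\mu_n$. We must show that $\G(\cH)\le C\sqrt{K\log(3K)}$ in $L^2(P)$.

\emph{Step 2: dependence on the cost.} We regard $\cC$ as a subset of $L^2(P\otimes\nu)$. Since $\nu\rho_u^2\le K$, \eqref{eq:super} gives
\begin{equation}\label{eq:hc}
\|h_{c,g}-h_{c',g}\|\le\sqrt K\|c-c'\|.
\end{equation}
The Gaussian variables $Z_{z'}=Z(\Gamma(\cdot,z'))$ have variance at most $1$. For $\theta>0$ and $\pi$ as in the definition of $\cC$, Jensen's inequality gives
\[
\exp\Bigl(\theta\int Z_{z'}\,d\pi\Bigr)\le3K\int e^{\theta Z_{z'}}\,d(\bar\mu\otimes\nu).
\]
Thus $\G(\cC)\le2\theta^{-1}\log(3K)+\theta$, and optimizing yields
\begin{equation}\label{eq:GC}
\G(\cC)\le C\sqrt{\log(3K)}.
\end{equation}

\emph{Step 3: dependence on the potential.} The number $R(u)$ depends only on the distribution function $F(t)=\nu(u\le t)$, so we may write it as $R(F)$. Let $F_0,F_1$ be distribution functions of laws on $J$, and put $F_\theta=(1-\theta)F_0+\theta F_1$. Choose $f_\theta\in J$ with $\int\psi'(f_\theta-t)\,dF_\theta(t)=1$. By monotonicity, $\psi'(f_\theta-t)F_\theta(t)\le1$. Therefore, for $t\in J$,
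\[
\psi'(f_\theta-t)\le\min\Bigl\{K,\frac1{F_\theta(t)}\Bigr\}\le\frac{2K}{1+KF_\theta(t)}.
\]
The function $\theta\mapsto R(F_\theta)$ is a maximum of affine functions with bounded slopes. For almost every $\theta$, its derivative is
\[
-\int\psi(f_\theta-t)\,d(F_1-F_0)(t)=-\int_J\psi'(f_\theta-t)(F_1-F_0)(t)\,dt .
\]
Integrating in $\theta$ gives
\begin{equation}\label{eq:log}
|R(F_1)-R(F_0)|\le2\int_J\bigl|\log(1+KF_1)-\log(1+KF_0)\bigr|\,dt .
\end{equation}
Put $F_{c,g}(x,t)=\nu(c(x,\cdot)-g\le t)$ and $\vartheta=K/(1+K)$, and define
\begin{equation}\label{eq:series}
\Phi_{c,g}=\log\frac{1+K}{1+KF_{c,g}}=\sum_{j\ge1}\frac{\vartheta^j}j(1-F_{c,g})^j .
\end{equation}
We view $\Phi_{c,g}$ in $L^2$ of the probability measure $P\otimes dt/4$ on $\cX\times J$. By \eqref{eq:log},
\begin{equation}\label{eq:hg}
\|h_{c,g}-h_{c,g'}\|\le8\|\Phi_{c,g}-\Phi_{c,g'}\|.
\end{equation}

\emph{Step 4: widths.} We have
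\[
(1-F_{c,g}(x,t))^j=\int\ind\Bigl\{\min_{i\le j}\bigl(c(x,y_i)-g(y_i)\bigr)>t\Bigr\}\,d\nu^{\otimes j}(y_1,\dots,y_j).
\]
Fix $c$ and $y_1,\dots,y_j$. As $g$ varies, these sets are preimages of upper orthants of $\bR^j$ under $(x,t)\mapsto(c(x,y_i)-t)_{i\le j}$. They therefore have VC dimension at most $j$. The indicators for $(c,g)$ and $(c',g)$ differ in squared norm by at most
\[
\sigma^2=\int\max_{i\le j}|c-c'|(x,y_i)\,dP(x),\qquad\text{and}\qquad\int\sigma^2\,d\nu^{\otimes j}\le\sqrt j\,\|c-c'\|.
\]
Apply (G2), average over the $y_i$ using Jensen's inequality, and sum the series \eqref{eq:series}. We obtain
\begin{align*}
\G(\{\Phi_{c,g}\}_g)&\le C\sum_j\vartheta^jj^{-1/2}\le C\sqrt K,\\
\G(\{\Phi_{c,g}-\Phi_{c',g}\}_g)&\le C\|c-c'\|^{1/4}\sum_j\vartheta^jj^{-3/8}\le C\sqrt K\bigl(\sqrt K\|c-c'\|\bigr)^{1/4}.
\end{align*}
Together with \eqref{eq:hc}, \eqref{eq:GC} and \eqref{eq:hg}, these are the hypotheses of Lemma~\ref{lem:chain} for the set $\sqrt K\,\cC$, the vectors $h_{c,g}/8$, and $B=C\sqrt{K\log(3K)}$. This proves \eqref{eq:one}.
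\end{proof}

The same lemmas, used with weights, treat unbounded kernels.

\begin{theorem}[Parametric rate for unbounded kernels]\label{thm:unb}
Suppose that $\Gamma$ has an envelope $w$ with $\int\psi(6w/\eps)^2\,d(\mu+\nu)\le L_0<\infty$. Then
\[
\bE|S(\mu_n,\nu_m)-S(\mu,\nu)|^2\le C(\varphi,\eps,L_0)\Bigl(\frac1n+\frac1m\Bigr).
\]
\end{theorem}

For $\Gamma_{r,s}$ one can take $w=2^{rs-1}d(\cdot,o)^{rs}$. Under Tsallis regularization the hypothesis is then a moment of order $2rs\alpha/(\alpha-1)$. Under entropy it is integrability of $e^{12w/\eps}$. If $\nu$ is a point mass, then $S(\mu_n,\nu)=n^{-2}\sum_{i,j}d_\cX(X_i,X_j)^{rs}$. So the rate $1/n$ cannot be improved in general, and a moment of order $2rs$ is necessary.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\Gamma=\Gamma_{r,s}$. There are $c>0$ and $n_0$, depending only on $r,s$, with the following property. If $\eps\varphi(0)\le c$ and $n_0\le n\le c\,\psi'(c/\eps)$, then the uniform measure $\mu=\nu$ on some finite metric space of diameter at most $1$ satisfies
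\[
\bE S(\mu_n,\nu_n)-S(\mu,\nu)\ge c .
\]
\end{proposition}

For small $\eps$, the factor $K\log(3K)$ in Theorem~\ref{thm:main} thus cannot be replaced by anything of smaller order than $\psi'(cM/\eps)$.

\begin{remark}\label{rem:nolog}
If $n,m\le K^2/\log^2(3K)$, Theorem~\ref{thm:main} holds without the factor $\log(3K)$. To see this, keep the notation of its proof and put $\ell=2\log(3K)$ and $\eta=\ell/\sqrt K$. By \eqref{eq:super} and H\"older's inequality,
\[
\|h_{c,g}-h_{c',g}\|\le K^{1/\ell}\|c-c'\|_{L^\ell(P\otimes\nu)}\le2\|c-c'\|_{L^\ell(P\otimes\nu)} .
\]
We cover $\cC$ by Maurey's sampling argument. Let $N=\lceil C\ell/\eta^2\rceil$ and $\hat c=\frac2N\sum_{i\le N}\Gamma(\cdot,z_i)$. For $c_\pi\in\cC$, Hoeffding's inequality shows that the event $\|\hat c-c_\pi\|_{L^\ell}\le\eta$ has $\pi^{\otimes N}$-probability at least $1/2$. Its $(\bar\mu\otimes\nu)^{\otimes N}$-probability is therefore at least $(3K)^{-N}/2$. These events are disjoint for costs more than $2\eta$ apart, so $\cC$ has a $2\eta$-net of size at most $2(3K)^N\le e^{CK}$.

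For each net point $c$, we have $\G(\{h_{c,g}\}_g)\le C\sqrt K$ by \eqref{eq:hg}, Step~4 and the Sudakov--Fernique inequality. Gaussian concentration and $\dim L^2(P)\le n$ now give $\G(\cH)\le C\sqrt K+C\eta\sqrt n\le C\sqrt K$, as required.
\end{remark}

\appendix
\section{Omitted proofs}\label{app}

We use the following invariance. Suppose that $\Gamma$ factors through measurable maps defined on $\cX$ and on $\cY$. Then $S$ equals the value for the image measures. Indeed, densities lift by composition and descend by conditional expectation. Both operations preserve the energy, and neither increases the divergence.

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
We approximate $\Gamma$ twice. Each time we show that the population values converge and that the empirical values converge almost surely. Fatou's lemma then gives the claim. In each approximation, the population infima can be restricted to densities with $\int\varphi(\rho)\,d(\mu\otimes\nu)$ below a fixed constant. These densities form a uniformly integrable family, and so do their tensor squares.

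First consider $\Gamma\wedge N$, which has envelope $w\wedge N$. The empirical values are eventually constant in $N$. Let $\rho_N$ be $1/N$-optimal population densities. Along a subsequence they converge weakly in $L^1$ to the density $\rho$ of a coupling. By uniform integrability and convergence on rectangles, $\rho_N\otimes\rho_N$ converges weakly to $\rho\otimes\rho$. The divergence is weakly lower semicontinuous. So the increasing limit of the values is at least the objective of $\rho$ with kernel $\Gamma\wedge N_0$, for every $N_0$. Letting $N_0\to\infty$ shows that this limit is $S(\mu,\nu)$.

Now let $\Gamma$ and $w$ be bounded. Take increasing finite partitions of $\cX$ and $\cY$ that generate the Borel sets and on whose cells $w$ is constant. Let $\Gamma_l$ be the conditional expectation of $\Gamma$ on the $l$th product partition under
\[
\tfrac14(\mu\otimes\mu+\mu_{\rm diag})\otimes(\nu\otimes\nu+\nu_{\rm diag}),
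\]
where $\mu_{\rm diag}$ is the law of $(X,X)$ for $X\sim\mu$, and $\Gamma_l=0$ on null cells. Symmetry, the upper bound and the envelope are preserved. By martingale convergence, $\Gamma_l\to\Gamma$ almost everywhere for this measure. Hence every entry of the empirical kernel converges almost surely. The population values converge by uniform integrability. By the invariance above, the problem with kernel $\Gamma_l$ is a problem on finite spaces.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
As in \cite{LC}, view the empirical problem as one between uniform measures on the index sets, and let $(\pi_{ij})$ be optimal. Replace $X_i$ by an independent copy $X_i'$ and keep $\pi$ as a competitor. The value increases by at most
\[
\frac2n\Bigl(2w(X_i')+n\sum_j\pi_{ij}w(Y_j)+\mu_nw+\nu_mw\Bigr).
\]
Jensen's inequality gives $\sum_i(n\sum_j\pi_{ij}w(Y_j))^2\le n\,\nu_mw^2$. So the expected squares of these bounds sum to at most $C(\mu w^2+\nu w^2)/n$. The same holds for the $Y_j$, with $m$ in place of $n$. Now apply the Efron--Stein inequality in the form $\operatorname{Var}U\le\sum_i\bE(U^{(i)}-U)_+^2$ \cite[Theorem~3.1]{BLM}.
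\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
Divide $\Gamma$ and $w$ by $\eps$, so that $\eps=1$. Constants below depend only on $\varphi$ and $L_0$. Replace $w$ by $\lfloor w\rfloor+1$ and put $W=w\,\psi'(5w)\ge w$. Convexity gives $(t+1)\psi'(5t+5)\le C(1+\psi(6t))$ for $t\ge0$. Hence $\mu W^2+\nu W^2\le L/2$ for a constant $L$. We use only this bound, so by Lemma~\ref{lem:finite} we may take the spaces finite.

Call a probability measure $\lambda$ \emph{good} if $\lambda W^2\le L$. We will show that for all good $\mu,\nu$,
\begin{equation}\label{eq:good}
\bE\bigl[\ind_{\{\mu_n\text{ good}\}}|S(\mu_n,\nu)-S(\mu,\nu)|\bigr]\le Cn^{-1/2}.
\end{equation}
This suffices. The event $E$ that $\mu_n$ and $\nu_m$ are both good has probability at least $1/2$. With $\hat S=S(\mu_n,\nu_m)$, we therefore have
\[
\tfrac12|\bE\hat S-S(\mu,\nu)|\le\bE\bigl[\ind_E|\hat S-S(\mu,\nu)|\bigr]+(\operatorname{Var}\hat S)^{1/2}.
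\]
Two applications of \eqref{eq:good}, together with Lemma~\ref{lem:var}, then prove the theorem.

\emph{Step 1: bounds on potentials.} Put $a=2w+2L$. Let $\lambda,\nu$ be good, let $0\le c\le a\oplus a$, and let $(f,g)$ be potentials for $(c,\lambda)$. Shift them so that $f-a$ and $g-a$ have a common upper quartile $b$. Thus $\lambda(f-a\ge b)\ge1/4$ and $\lambda(f-a\le b)\ge3/4$, and likewise for $g$. The marginal constraint gives $\frac14\psi'(b+g(y)-a(y))\le1$. Hence $g\le a-b+C$, and similarly $f\le a-b+C$.

The sets $\{f-a\le b,\ a\le8\lambda a\}$ and $\{g-a\le b,\ a\le8\nu a\}$ have measure at least $5/8$. The optimal coupling gives their product mass at least $1/4$. Thus $\psi'(2b+8\lambda a+8\nu a)\ge1/4$, and $b\ge-C$.

If $g(y)\le0$, then for every $T>0$,
\[
1\le\int\psi'(a+C+g(y))\,d\lambda\le\psi'(T+C+g(y))+T^{-1}\int a\,\psi'(a+C)\,d\lambda .
\]
The last integrand is at most $CW$, so a large constant $T$ gives $g(y)\ge-C$. In summary, for a constant $C_0$,
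\[
f\le a+C_0,\qquad g\in\cG:=\{g:-C_0\le g\le a+C_0\}.
\]

For any $g\in\cG$ and any $x$, the function $u=c(x,\cdot)-g$ satisfies
\begin{equation}\label{eq:range}
-a(y)-C_0\le u(y)\le a(x)+a(y)+C_0 .
\end{equation}
Since $\nu(a\le2\nu a)\ge1/2$, every maximizer in \eqref{eq:R} is at most $a(x)+C_1$, for a constant $C_1\ge C_0$. Put $V=\psi'(2a+2C_1)\ge1$. Then
\[
aV\le CW,\qquad\rho_u(y)\le V(x)V(y),\qquad|R(u)|\le Ca(x).
\]
The last bound follows by testing \eqref{eq:R} with $f=0$ and with $\rho=1$.

Let $\cC$ consist of the costs $c_\pi\le a\oplus a$ for which $\pi$ is a probability measure with density at most $3V(x)V(y)$ with respect to $\bar\mu\otimes\nu$. If $\mu_n$ is good, so is the whole segment from $\mu$ to $\mu_n$, and $c_{\pi_t}\le a\oplus a$. Thus Lemma~\ref{lem:sym} applies to $\cH=\{h_{c,g}:c\in\cC,\ g\in\cG\}$ on this event. Put $P=\mu_n$ and $A=\|aV\|_{L^2(P)}$, so that $\|h\|\le CA$ on $\cH$.

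\emph{Step 2: dependence on the cost.} Give $\cC$ the norm $\|c\|_V=\|V(x)c(x,y)\|_{L^2(P\otimes\nu)}$. By \eqref{eq:super},
\[
\|h_{c,g}-h_{c',g}\|\le C\|c-c'\|_V .
\]
Also $\|\Gamma(\cdot,z')\|_V\le CA\,w(x')w(y')$, and so
\[
\G(\cC)\le6\int V(x')V(y')\,\bE|Z(\Gamma(\cdot,z'))|\,d(\bar\mu\otimes\nu)\le CA\,\bar\mu W .
\]

\emph{Step 3: dependence on the potential.} Let $F_{c,g}(x,t)=\nu(c(x,\cdot)-g\le t)$. Comparing the two maxima in \eqref{eq:R} and integrating by parts gives
\[
|h_{c,g}-h_{c,g'}|(x)\le\int_\bR\psi'(a(x)+C_1-t)\,|F_{c,g}-F_{c,g'}|(x,t)\,dt .
\]
Define a function and a measure on $\cX\times\bR$ by
\begin{align*}
\Phi_{c,g}(x,t)&=\int\ind\{c(x,y)-g(y)\le t\le a(x)+a(y)+C_0\}\,d\nu(y),\\
d\Lambda&=\psi'(a(x)+C_1-t)^2\,\frac{2(a(x)+|t|)^2}{a(x)}\,dP(x)\,dt .
\end{align*}
By \eqref{eq:range}, $\Phi_{c,g}-\Phi_{c,g'}=F_{c,g}-F_{c,g'}$. Since $\int_\bR\frac a{2(a+|t|)^2}\,dt=1$, the Cauchy--Schwarz inequality yields
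\[
\|h_{c,g}-h_{c,g'}\|\le\|\Phi_{c,g}-\Phi_{c,g'}\|_{L^2(\Lambda)} .
\]

Fix $c$ and $y$. As $g$ varies, the sets in the definition of $\Phi_{c,g}$ are nested, so their VC dimension is at most $1$. They lie in the region where $t$ belongs to the interval in \eqref{eq:range}. There the density of $\Lambda$ is at most $Ca(x)V(x)^2a(y)^2V(y)^2$. Hence (G2) applies with
\[
\Sigma^2=CA^2a(y)^3V(y)^2,\qquad\sigma^2=CA\,a(y)^2V(y)^2\,\|V\cdot(c-c')(\cdot,y)\|_{L^2(P)} .
\]
Integrate in $y$, using $\nu(aV)^2\le C$ and, for the second bound below, H\"older's inequality with exponents $8/7$ and $8$. This gives
\[
\G(\{\Phi_{c,g}\}_g)\le CA,\qquad\G(\{\Phi_{c,g}-\Phi_{c',g}\}_g)\le CA^{3/4}\|c-c'\|_V^{1/4}.
\]

Now apply Lemma~\ref{lem:chain} to $\cC/A$, $h/(CA)$ and $\Phi/(CA)$, with $B=C\bar\mu W$. We obtain $\G(\cH)\le CA\,\bar\mu W\le C\bar\mu W^2$. Since $\bE\bar\mu W^2\le L$, Lemma~\ref{lem:sym} gives \eqref{eq:good}.
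\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $\gamma=(1-2^{-s})^r$, $c=\gamma/100$ and $N=100n$, so that $N\le\psi'(c/\eps)$. On $N$ points, choose the distances independently and uniformly from $\{1/2,1\}$. This always defines a metric.

Since $\psi(c/\eps)\ge0$, we have $\varphi(a)/a\le c/\eps$ at $a=\psi'(c/\eps)$. This ratio is nondecreasing on $[1,\infty)$, so the bound also holds at $a=N$. The diagonal coupling now gives
\[
S(\mu,\mu)\le\eps\bigl(\varphi(N)/N+\varphi(0)\bigr)\le2c .
\]

Call a sample index \emph{repeated} if its value occurs elsewhere among the $2n$ observations. The number $T$ of repeated indices satisfies $\bE T\le4n^2/N=n/25$. Encode the distances within the two samples by symmetric sign matrices $A$ and $B$. Use fresh independent signs on the diagonals and in the rows and columns of repeated indices. Given the samples, $A$ and $B$ are then independent and uniform.

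For any coupling $\pi$ of the uniform measures on the index sets,
\[
\frac{\cE(\pi)}\gamma\ge\frac12-\frac12\sum_{i,j,k,l}A_{ik}B_{jl}\pi_{ij}\pi_{kl}-\frac{2+2T}n .
\]
By Birkhoff's theorem, the sum is at most the maximum of $n^{-2}\sum_{i,k}A_{ik}B_{\sigma(i)\tau(k)}$ over permutations $\sigma,\tau$. Given $B$, each of these $(n!)^2$ variables is sub-Gaussian with variance proxy $O(n^{-2})$. The expected maximum is thus $O(\sqrt{\log n/n})$. For $n\ge n_0$, the average of $S(\mu_n,\nu_n)$ over the samples and the metric is therefore at least $\gamma/3$. Some metric attains at least this average, and $\gamma/3-2c\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $0<t\le1/2$ and $0<\zeta\le t/2$. Define $\eta,H,\lambda>0$ by
\[
8\eta^2=\eps\bigl(\varphi'(2-t)-\varphi'(t)\bigr),\qquad H=\max_{[t/2,3t/2]}\varphi'',\qquad\lambda=\eps H\zeta/\eta .
\]
For the first claim take $t=1/2$ and $\zeta\to0$, so that $\lambda\asymp\zeta$. For the second take $\zeta=t/2\to0$, so that $\lambda\asymp\zeta^{\alpha-1}$. In both cases $\eta$ stays in a compact subset of $(0,\infty)$, and we may assume $\lambda\le\eta$. It suffices to construct examples with $\Delta_\infty\le C\lambda$, $\rho\ge t/2$ and $W_q(\pi^*,\tilde\pi^*)\ge c\zeta^{1/q}$.

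\emph{Step 1: the spaces.} Take two copies of $\{\pm1\}^2\times\{1,\dots,N\}$ with uniform measures, and write their points as $(x,u,i)$ and $(y,v,j)$. We call $x,u,y,v$ the \emph{labels}. The integer $N$ will be large in terms of $t$ and $\zeta$. For distinct points and $\theta\in\{0,\lambda\}$, set
\[
d_\theta^s=12\eta+\eta(x+x')+\theta(ux'+u'x),\qquad d_\cY^s=12\eta+\eta(y+y'+vy'+v'y).
\]
These numbers lie in $[8\eta,16\eta]$, so they define metrics. Embed the first set isometrically in a sup-norm space by $\xi\mapsto d_\theta(\xi,\cdot)$. Let $\mu$ and $\tilde\mu$ be the image measures for $\theta=0$ and $\theta=\lambda$, and let $\tilde\nu=\nu$. Then $\Delta_\infty\le C\lambda$. For small $\lambda$, points with different labels are at distance at least $c$, also across the two embeddings.

Write $\langle\cdot\rangle$ for expectation under a coupling $\pi$, and $\cF_\theta$ for the objective with metric $d_\theta$. Pairs that share a point have $\pi\otimes\pi$-mass $O(1/N)$. Expanding the square therefore gives, uniformly in $\pi$,
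\begin{equation}\label{eq:ex}
\cF_\theta(\pi)=\text{const}_\theta+\mathcal L(\pi)-4\theta\eta\,Q(\pi)+O(1/N),
\end{equation}
where
\[
\mathcal L(\pi)=-4\eta^2\langle xy\rangle+\eps\D(\pi,\mu\otimes\nu),\qquad Q(\pi)=\langle uv\rangle\langle xy\rangle+\langle uy\rangle\langle xv\rangle .
\]
Let $\pi_0$ have density $1+(1-t)xy$. By the choice of $\eta$, the strictly convex functional $\mathcal L$ has constant first variation at $\pi_0$. So $\pi_0$ is its unique minimizer. Also $Q(\pi_0)=0$.

\emph{Step 2: curvature domination.} Let $\pi^*$ minimize $\cF_0$ among couplings whose density depends only on the labels. By \eqref{eq:ex}, this density converges to that of $\pi_0$ as $N\to\infty$. For large $N$, we thus have $\rho\ge t/2$ and $Q(\pi^*)\le\zeta/12$.

By symmetry, the first variation of $\cF_0$ at $\pi^*$ depends only on the labels. It therefore annihilates every signed measure with zero marginals. Hence for every coupling $\pi$, with $\sigma=\pi-\pi^*$,
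\[
\cF_0(\pi)-\cF_0(\pi^*)=\cE(\sigma)+\eps B(\pi\mid\pi^*),\qquad\cE(\sigma)=-2\iint d_0^s\,d_\cY^s\,d\sigma\,d\sigma .
\]
The last integral would vanish if $d_0^s$ equalled $12\eta+\eta(x+x')$ on the diagonal too, because $\sigma$ has zero second marginal. Only the diagonal correction remains, and so
\[
|\cE(\sigma)|\le C\sum_\xi\bigl(|\sigma|(\{\xi\}\times\cY)\bigr)^2\le\frac{C_t}NB(\pi\mid\pi^*).
\]
Here we used the Cauchy--Schwarz inequality in each row, and \eqref{eq:breg} with $k=2$. For large $N$, it follows that $\pi^*$ is the global minimizer and that Assumption~\ref{as:curv} holds with $\kappa=\eps/2$.

\emph{Step 3: displacement.} Add $\zeta uv\,\ind_{\{x\ne y\}}$ to the density of $\pi_0$. The result is a coupling with $Q=\zeta(1-t)/2\ge\zeta/4$ and
\[
\mathcal L\le\mathcal L(\pi_0)+\eps H\zeta^2/4=\mathcal L(\pi_0)+\lambda\eta\zeta/4 .
\]
Compare it with $\tilde\pi^*$ in \eqref{eq:ex}, using $\mathcal L(\tilde\pi^*)\ge\mathcal L(\pi_0)$. This gives $Q(\tilde\pi^*)\ge3\zeta/16-o(1)\ge\zeta/6$ for large $N$. The functional $Q$ is Lipschitz in the law of the labels. So the label laws of $\pi^*$ and $\tilde\pi^*$ differ by at least $c\zeta$ in total variation, and $W_q(\pi^*,\tilde\pi^*)\ge c\zeta^{1/q}$. Finally, $\Delta_\infty>0$ because $\pi^*$ is the unique minimizer for $(\mu,\nu)$.
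\end{proof}

\end{document}
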